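# Hydrodynamic limit with shock waves for the one-dimensional ultra-relativistic Boltzmann equation and its moment models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the limit of vanishing Knudsen number for plane flows of massless particles governed by the special relativistic Boltzmann equation with binary collisions. We assume that the particle density stays away from zero and that one integral of the distribution, which controls its energy and entropy, stays bounded. We prove that the pressure and the velocity then converge strongly, along a subsequence and on a time interval of any length, to an entropy solution of the relativistic Euler equations. No smallness, regularity, bound on the variation or wave pattern is assumed, so shocks of any strength may form and interact. The proof shows that the H-theorem and finitely many moment equations control the macroscopic variables at the scale of the mean free path, which makes compensated compactness applicable. The same limit is obtained, under a weaker hypothesis, for the Anderson–Witting model and for globally hyperbolic moment models of every sufficiently high order. The a priori bounds remain hypotheses.

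## 1 Introduction

Moment models are meant to connect the relativistic Boltzmann equation with the equations of relativistic hydrodynamics (RHD). Kuang and Tang [1, 2] constructed globally hyperbolic models of arbitrary order whose lowest member is the RHD system, and tested the one-dimensional models on a shock tube. Such computations rely on the expectation that, at small Knudsen number, the kinetic equation and its moment models are described by RHD even when the flow contains shocks.

For smooth flows this expectation is justified by the Hilbert expansion. See Caflisch [3] for the non-relativistic equation, and Speck and Strain [4] and Wang and Xiao [5] for the relativistic one. In the non-relativistic case, Yu [6] treated finitely many non-interacting weak shocks, and Huang, Wang, Wang and Yang [7] treated Riemann solutions of small strength. These works start from a given Euler solution and construct kinetic solutions near it. For general flows, Bardos, Golse and Levermore [8] identified the limit *assuming* almost everywhere convergence. Bounds alone do not give this convergence, since the macroscopic variables might oscillate.

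Compensated compactness [9, 10] excludes oscillations for $2\times2$ systems, but it needs control of the production of infinitely many entropies. It has been applied to special relaxation systems [11, 12], to kinetic models designed to dissipate a whole family of entropies [13, 14], and to a lattice gas with added viscosity [15]. The closest idea to the present one is that of Tzavaras [12], who derived a gradient estimate from the dissipation of a relaxation system. The Boltzmann equation, however, has only one entropy, and its Euler limit is a $3\times3$ system.

The aim here is to overcome both obstacles for a gas of massless particles (Theorem 5.1). The argument has three parts.

1. For this gas the energy and momentum equations close without the particle density and form a genuinely nonlinear $2\times2$ system [16].
2. A combination of the determinants formed from finitely many moment currents is coercive on differences of equilibria. Together with the H-theorem, this bounds the production of every entropy of that system.
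3. The particle density may still oscillate, so the H-theorem does not pass directly to the required entropy inequality. We recover it by showing that heat conduction cancels exactly at the diffusive scale.

To my knowledge, this is the first derivation of entropy solutions of compressible Euler equations from a Boltzmann equation in which neither the convergence nor the structure of the limit is assumed. The result is conditional on the a priori bound (5.1), which I do not prove. This bound involves no derivatives and is of the kind assumed in the regularity theory of Imbert and Silvestre [17].

Section 2 fixes the notation. Section 3 estimates the distance to equilibrium by the entropy production, and Section 4 derives compactness from the moment equations. Section 5 contains the limit theorems, and Section 6 lists what remains open. The proofs are collected in Appendices A–C.

## 2 Preliminaries and notations

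The speed of light is one. A particle has momentum $p\in\mathbb R^3$, energy $|p|$ and velocity $\hat p=p/|p|$. Put $\mu=\hat p^1$ and $\langle g\rangle=\int g\,dp$. A one-dimensional flow is a distribution $f(t,x,p)\ge0$, $x\in\mathbb R$, that is *axisymmetric*, meaning invariant under rotations of $p$ about the first axis. With Knudsen number $\varepsilon\in(0,1]$, it satisfies [18]

$$\partial_tf+\mu\,\partial_xf=\frac1\varepsilon Q(f),\qquad Q(f)=\iint b\,(1-\hat p\cdot\hat p_*)(f'f'_*-ff_*)\,d\Omega\,dp_* .\tag{2.1}$$

Here $d\Omega$ is the uniform probability measure on the outgoing directions in the centre-of-momentum frame. The cross section $b$ is a measurable function of the collision energy and the scattering angle, with $0<b_-\le b\le b_+$. This includes hard spheres.

Let $k=(k^0,\vec k)=(|p|+|p_*|,\,p+p_*)$ be the total four-momentum and $s=(k^0)^2-|\vec k|^2$. In terms of $k$ and the incoming direction,

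$$d\Sigma:=(1-\hat p\cdot\hat p_*)\,dp\,dp_*=\pi s\,dk\,d\Omega_{\rm in}.\tag{2.2}$$

Writing $\Delta\psi=\psi'+\psi'_*-\psi-\psi_*$, the symmetries of a collision give

$$\langle\psi Q(f)\rangle=-\frac14\iint b\,(f'f'_*-ff_*)\,\Delta\psi\,d\Omega\,d\Sigma .\tag{2.3}$$

The *collision invariants* are the linear combinations of $1$, $|p|$ and the components of $p$. The entropy production is

$$D(f)=\frac14\iint b\,(f'f'_*-ff_*)\ln\frac{f'f'_*}{ff_*}\,d\Omega\,d\Sigma\ \ge\ \iint b\left(\sqrt{f'f'_*}-\sqrt{ff_*}\right)^2d\Omega\,d\Sigma .\tag{2.4}$$

Define the particle current, the entropy current and the moments by

$$(N^0,N^1)=\langle(1,\mu)f\rangle,\quad (S^0,S^1)=-\langle(1,\mu)f\ln f\rangle,\quad m_j=\langle|p|\mu^jf\rangle=\int_{-1}^1\mu^jI\,d\mu,$$

where $I=2\pi\int_0^\infty f\,|p|^3\,d|p|$ is the intensity. Thus $(m_0,m_1,m_2)=(T^{00},T^{01},T^{11})$. With $Q_j=\langle|p|\mu^jQ(f)\rangle$, the moment equations are

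$$\partial_tm_j+\partial_xm_{j+1}=\varepsilon^{-1}Q_j,\qquad Q_0=Q_1=0 .\tag{2.5}$$

The axisymmetric equilibria are

$$\mathcal M=\exp\big(3-\sigma-\gamma(|p|-up^1)/\theta\big),\qquad \gamma=(1-u^2)^{-1/2},\quad |u|<1,\quad\theta>0 .$$

Their density is $n=8\pi e^{3-\sigma}\theta^3$, their pressure is $P=n\theta$, and

$$N^\alpha=n\gamma\,(1,u),\qquad S^\alpha=\sigma N^\alpha,\qquad n\,e^{\sigma/4}=c_0P^{3/4},\tag{2.6}$$

with an absolute constant $c_0>0$. At fixed $P$ and $u$, the temperature $\theta$ is proportional to $e^{\sigma/4}$. Hence

$$4\,\partial_\sigma\mathcal M\big|_{P,u}=-(1+\sigma+\ln\mathcal M)\,\mathcal M .\tag{2.7}$$

The intensity of $\mathcal M$ is $\frac32P\gamma^{-4}(1-u\mu)^{-4}$, which gives

$$(m_0,m_1,m_2)=P\gamma^2\,(3+u^2,\ 4u,\ 1+3u^2).$$

The map $(P,u)\mapsto W=(m_0,m_1)$ is a diffeomorphism onto the cone $\mathcal G=\{m_0>|m_1|\}$. Denote the equilibrium intensity by $I_W$ and its moments by $\bar m_j(W)$. They are smooth and homogeneous of degree one in $W$, and they do not depend on $n$. The RHD equations are therefore

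$$\partial_tW+\partial_xF(W)=0,\qquad F(W)=(m_1,\bar m_2(W)),\tag{2.8}$$

$$\partial_t(n\gamma)+\partial_x(n\gamma u)=0 .\tag{2.9}$$

A weak solution of (2.8) is an *entropy solution* if, in the sense of distributions,

$$\partial_t(P^{3/4}\gamma)+\partial_x(P^{3/4}\gamma u)\ge0 .\tag{2.10}$$

The eigenvalues and Riemann invariants of (2.8) are [16]

$$\lambda_\pm=\frac{u\pm1/\sqrt3}{1\pm u/\sqrt3},\qquad r_\pm=\operatorname{artanh}u\pm\frac{\sqrt3}4\ln P .$$

The map $(r_+,r_-):\mathcal G\to\mathbb R^2$ is a diffeomorphism, $\lambda_-<\lambda_+$, and $\partial\lambda_\pm/\partial r_\pm>0$. So (2.8) is strictly hyperbolic and genuinely nonlinear. We use three classical results on open subsets of $\mathbb R^2$; see also [19, Chapter 17].

* **Div-curl lemma** [9]. Let $1<r<\infty$, $A^\varepsilon\rightharpoonup A$ in $L^r$ and $B^\varepsilon\rightharpoonup B$ in $L^{r'}$. If the divergences are precompact in $W^{-1,r}_{loc}$ and $W^{-1,r'}_{loc}$ respectively, then $\det(A^\varepsilon,B^\varepsilon)\to\det(A,B)$ in distributions.
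* **Murat's lemma** [9]. A sequence bounded in $W^{-1,\infty}_{loc}$ is precompact in $H^{-1}_{loc}$ if it is the sum of a sequence precompact in $H^{-1}_{loc}$ and a sequence bounded in $L^1_{loc}$.
* **DiPerna's theorem** [10]. Let $V^\varepsilon$ take values in a compact subset of $\mathcal G$. Suppose that $\partial_t\eta(V^\varepsilon)+\partial_xq(V^\varepsilon)$ is precompact in $H^{-1}_{loc}$ for every smooth entropy pair, that is, whenever $\nabla q=\nabla\eta\,\nabla F$. Then a subsequence of $V^\varepsilon$ converges almost everywhere.

Throughout, $\varepsilon$ tends to zero along a sequence, and the positive constants $c,C$ do not depend on it.

## 3 Entropy production and distance to equilibrium

### 3.1 Binary collisions

For $\Lambda\ge1$, let $\mathcal F_\Lambda$ be the set of axisymmetric $f(p)\ge0$ such that

$$\langle f\rangle\ge\Lambda^{-1},\qquad \big\langle f\,(1+|p|+|\ln f|)^3\big\rangle\le\Lambda .\tag{3.1}$$

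Let $\mathcal M_f$ be the equilibrium with the same $N^0$, $m_0$ and $m_1$ as $f$.

Define $\mathcal AG=\int G(p',p'_*)\,d\Omega$. By (2.2), $\mathcal A$ is the orthogonal projection of $L^2(d\Sigma)$ onto the functions of $k$. With $(\phi\otimes\psi)(p,p_*)=\phi(p)\psi(p_*)$, inequality (2.4) gives

$$D(f)\ge2b_-\big\|(1-\mathcal A)(\sqrt f\otimes\sqrt f)\big\|^2_{L^2(d\Sigma)} .\tag{3.2}$$

The next two lemmas are massless versions of familiar facts. The first is the compactness of the gain term [20]. The second is Boltzmann's determination of the equilibria by differentiation.

**Lemma 3.1.** *If $\psi$ is the square root of an equilibrium, then $\phi\mapsto\mathcal A(\phi\otimes\psi)$ is compact from $L^2(\mathbb R^3)$ to $L^2(d\Sigma)$.*

**Lemma 3.2.** *(i) If $0\le w\in L^2(\mathbb R^3)$, $w\ne0$, and $w\otimes w$ is a function of $k$, then $\ln w$ is a collision invariant.*

*(ii) If $\varphi\in L^1_{loc}(\mathbb R^3)$ and $\varphi(p)+\varphi(p_*)$ is a function of $k$, then $\varphi$ is a collision invariant.*

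**Theorem 3.1.** *For $f\in\mathcal F_\Lambda$, the parameters $(\sigma,u,\theta)$ of $\mathcal M_f$ stay in a compact subset of $\mathbb R\times(-1,1)\times(0,\infty)$, and*

$$\big\|\sqrt f-\sqrt{\mathcal M_f}\big\|^2_{L^2(\mathbb R^3)}\le C_\Lambda D(f).$$

**Corollary 3.1.** *If $f\in\mathcal F_\Lambda$ and $|\psi|\le1+|p|$, then*

$$|\langle\psi(f-\mathcal M_f)\rangle|+|\langle\psi Q(f)\rangle|+\big\langle|f\ln f-\mathcal M_f\ln\mathcal M_f|\big\rangle\le C_\Lambda\sqrt{D(f)} .$$

### 3.2 The Anderson–Witting model

Let $0\le I\in L^1(-1,1)$, $I\ne0$. Since $\int(1\pm\mu)^2I\,d\mu>0$, there is a unique Landau–Lifshitz velocity $u_L\in(-1,1)$, as in [1, Section 2]. With its Lorentz factor $\gamma_L$, the energy density $e_L>0$ and the longitudinal pressure $P_L>0$,

$$(m_0,m_1,m_2)=\gamma_L^2\,\big(e_L+u_L^2P_L,\ u_L(e_L+P_L),\ u_L^2e_L+P_L\big).\tag{3.3}$$

Let $I^{(0)}$ be the equilibrium intensity with velocity $u_L$ and pressure $e_L/3$. For massless particles, the Anderson–Witting model [21] gives a closed equation for the intensity:

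$$\partial_tI+\mu\,\partial_xI=\frac1\varepsilon\mathcal Q(I),\qquad\mathcal Q(I)=\nu\,(I^{(0)}-I),\quad\nu=\frac{\gamma_L(1-u_L\mu)}\tau .\tag{3.4}$$

We set $\mathcal Q(0)=0$. The relaxation time $\tau$ may be any measurable function of $(t,x)$ between two fixed positive constants.

By (3.3), $m_0-u_Lm_1=e_L$ and $m_1-u_Lm_2=u_Le_L$, and the same holds for $I^{(0)}$. So (2.5) holds with $Q_j=\int\mu^j\mathcal Q(I)\,d\mu$. Since $(I^{(0)})^{-1/4}$ is affine in $\mu$, the H-theorem takes the form

$$\partial_t\int\tfrac43I^{3/4}d\mu+\partial_x\int\tfrac43\mu I^{3/4}d\mu\ge\frac{\mathcal D(I)}\varepsilon,\qquad\mathcal D(I)=\int\nu\,(I^{(0)}-I)\big(I^{-1/4}-(I^{(0)})^{-1/4}\big)d\mu\ge0,\tag{3.5}$$

with $\mathcal D(0)=0$.

**Lemma 3.3.** *One always has $\|\mathcal Q(I)\|_{L^1}\le Cm_0$. If $W=(m_0,m_1)$ lies in a compact set $\mathcal K\subset\mathcal G$, then*

$$\|I-I_W\|_{L^1}+\|\mathcal Q(I)\|_{L^1}\le C_{\mathcal K}\sqrt{\mathcal D(I)} .$$

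## 4 Compactness from the moment equations

This section uses only the equations (2.5). For $0<\kappa<1$ let $\mathcal G_\kappa=\{|m_1|\le\kappa m_0\}$, and put $I_0=0$. For a vector $a=(a_0,\dots,a_{M_0+1})$, consider quadratic forms

$$\mathcal B(a)=\sum_{i,j=0}^{M_0}c_{ij}\,(a_ia_{j+1}-a_{i+1}a_j).\tag{4.1}$$

When $a_j=m_j$, each term is the determinant of two of the currents $(m_j,m_{j+1})$ in (2.5).

**Lemma 4.1 (Coercivity).** *For each $\kappa$ there are $M_0=M_0(\kappa)\ge2$ and a form (4.1) such that*

$$\mathcal B\big(\bar m(W)-\bar m(W')\big)\ge\tfrac12|W-W'|^2\qquad\text{for all }W,W'\in\mathcal G_\kappa .$$

*For small $\kappa$ one can take $M_0=2$.*

Write $\delta_hA=A(\cdot+h)-A$ for $h\in\mathbb R^2$. The following quantitative div-curl estimate is in the spirit of [22].

**Lemma 4.2.** *If the vector fields $A,B$ and their divergences belong to $L^2(\mathbb R^2)$, then*

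$$\Big|\int\det(\delta_hA,\delta_hB)\Big|\le|h|\,\big(\|\delta_hA\|_2\|\operatorname{div}B\|_2+\|\delta_hB\|_2\|\operatorname{div}A\|_2\big).$$

**Theorem 4.1 (Compactness).** *Let $\mathcal O\subset\mathbb R^2$ be open and $\mathcal K\subset\mathcal G\cap\mathcal G_\kappa$ compact. Let $m_j^\varepsilon,Q_j^\varepsilon$ satisfy (2.5) in $\mathcal O$ for $0\le j\le M_0(\kappa)$. Suppose that for some measurable $W^\varepsilon:\mathcal O\to\mathcal K$,*

$$\sum_{j\le M_0+1}|m_j^\varepsilon-\bar m_j(W^\varepsilon)|+\sum_{j\le M_0}|Q_j^\varepsilon|=O(\sqrt\varepsilon)\quad\text{in }L^2_{loc}(\mathcal O).\tag{4.2}$$

*Then:*

*(i) $\delta_hW^\varepsilon=O(\sqrt\varepsilon)$ in $L^2_{loc}(\mathcal O)$, uniformly for $|h|\le\varepsilon$.*

*(ii) A subsequence of $W^\varepsilon$ converges almost everywhere to a weak solution $W$ of (2.8). For every smooth entropy pair, $\partial_t\eta(W)+\partial_xq(W)$ is a locally finite measure.*

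Estimate (i) is the kinetic counterpart of the bound $\varepsilon\iint|\partial_xW|^2\le C$ for viscous approximations. A shock layer of width $\varepsilon$ saturates it.

## 5 Hydrodynamic limit

### 5.1 The Boltzmann equation

Let $0<T\le\infty$. A *solution* of (2.1) with datum $f_{\rm in}$ means a distributional solution on $[0,T)\times\mathbb R\times\mathbb R^3$ that satisfies the local H-theorem

$$\partial_tS^0+\partial_xS^1\ge D(f)/\varepsilon$$

with initial value $S^0[f_{\rm in}]$.

**Theorem 5.1 (Hydrodynamic limit).** *Let $f^\varepsilon$ be solutions of (2.1) such that, for some $\Lambda$ independent of $\varepsilon$,*

$$f^\varepsilon_{\rm in}(x,\cdot)\in\mathcal F_\Lambda,\qquad f^\varepsilon(t,x,\cdot)\in\mathcal F_\Lambda\qquad\text{almost everywhere.}\tag{5.1}$$

*Then the following holds along a subsequence.*

*(i) $\langle(1+|p|)\,|f^\varepsilon-\mathcal M_{f^\varepsilon}|\rangle=O(\sqrt\varepsilon)$ in $L^2_{loc}([0,T)\times\mathbb R)$.*

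*(ii) The pressure and velocity of $\mathcal M_{f^\varepsilon}$ converge boundedly almost everywhere to functions $P,u$. Its density converges weakly-$*$ in $L^\infty$ to a function $n$.*

*(iii) $(n,u,P)$ is a weak solution of (2.8)–(2.9). Its initial data are the weak limits of $(N^0,m_0,m_1)[f^\varepsilon_{\rm in}]$.*

*(iv) The entropy inequality (2.10) holds. If $f^\varepsilon_{\rm in}$ is a local equilibrium independent of $\varepsilon$, then (2.10) holds up to $t=0$, with the value of $P^{3/4}\gamma$ given by that equilibrium.*

**Remark 5.1.** Strong convergence of the density is not claimed. Any $n(x)$, together with constant $P$ and $u=0$, solves (2.8)–(2.9), so RHD does not damp oscillations of $n$. This is why (iv) needs a separate argument.

**Remark 5.2.** For shock tube data one may take $f^\varepsilon(t,x,p)=f^1(t/\varepsilon,x/\varepsilon,p)$. Then (5.1) says that the single solution $f^1$ satisfies (3.1) for all times.

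### 5.2 The Anderson–Witting model and its moment models

Let $2\le M\le\infty$. A locally integrable $I(t,x,\mu)\ge0$ is a *solution of order $M$* with datum $I_{\rm in}\ge0$ if it satisfies the moment equations (2.5) of (3.4) for all integers $0\le j\le M$, together with (3.5). Both are understood in distributions, including the initial values.

The case $M=\infty$ is the kinetic equation. For finite $M$ the definition covers the entropy solutions, possibly with subshocks, of the maximum entropy closure [23]

$$I=\Big(\sum_{j=0}^M\alpha_j\mu^j\Big)^{-4},\qquad\sum_{j=0}^M\alpha_j\mu^j>0\ \text{ on }[-1,1].$$

In the variables $\alpha_j$, the coefficient matrices of this system are proportional to $\int\mu^{i+j}I^{5/4}d\mu$ and $\int\mu^{i+j+1}I^{5/4}d\mu$. It is therefore symmetric hyperbolic at every state, with speeds in $(-1,1)$.

**Theorem 5.2.** *For each compact $\mathcal K\subset\mathcal G$ there is an integer $M_0$ with the following property. Let $I^\varepsilon$ be solutions of orders $M_\varepsilon\in[M_0,\infty]$ whose initial energies $m_0[I^\varepsilon_{\rm in}]$ are bounded in $L^1_{loc}$. Assume that*

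$$\operatorname{dist}\big((m_0^\varepsilon,m_1^\varepsilon),\mathcal K\big)=O(\sqrt\varepsilon)\quad\text{in }L^2_{loc}([0,T)\times\mathbb R).\tag{5.2}$$

*Then, along a subsequence, $\|I^\varepsilon-I_W\|_{L^1(-1,1)}\to0$ in $L^2_{loc}$. Here $W$ is a $\mathcal K$-valued entropy solution of (2.8), whose datum is the weak limit of $(m_0,m_1)[I^\varepsilon_{\rm in}]$.*

Condition (5.2) involves only $T^{00}$ and $T^{01}$. It allows the state to leave $\mathcal K$, and even to reach vacuum, in finitely many layers of width $O(\varepsilon)$.

## 6 Conclusions

Under a priori bounds without derivatives, plane solutions of the ultra-relativistic Boltzmann equation converge along subsequences to entropy solutions of RHD, whatever shocks the flow contains. The same is true of the Anderson–Witting model and its entropy-based moment models of high enough order.

Three questions remain. The first is to prove (5.1) or (5.2) from the initial data; the existence of solutions at fixed $\varepsilon$ was also taken as given. The second is the uniqueness of the limit. The third concerns particles of positive mass, as in [1], where the pressure law involves the density. The periodic shock-free solutions of the non-relativistic $3\times3$ Euler equations found by Temple and Young [24] suggest that bounds alone will not give compactness in that case.

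## Appendix A Proofs in Section 3

### A.1 Proof of Lemma 3.1

Since $d\Sigma\le2\,dp\,dp_*$, the operator is bounded. Also $\psi\le Ce^{-c|p|}$.

*Large and small momenta.* Under $d\Omega$, each of $|p'|$ and $|p'_*|$ is uniformly distributed on a subinterval of $[0,k^0]$ with centre $k^0/2$. So each is smaller than $r$ with probability at most $2r/k^0$. It follows that $\mathcal A(1\otimes\psi)\le C/k^0$.

If $\phi$ is supported in a set $E$, the Cauchy–Schwarz inequality gives

$$|\mathcal A(\phi\otimes\psi)|^2\le\mathcal A(1_E\otimes\psi)\,\mathcal A(\phi^2\otimes\psi),\qquad\int\mathcal A(\phi^2\otimes\psi)\,d\Sigma\le C\|\phi\|_2^2 .$$

For $E=\{|p|>R\}$ the first factor is at most $C/R$. For $E=\{|p|<1/R\}$ it is at most $CR^{-1/2}$ where $k^0\ge R^{-1/2}$. Where $k^0<R^{-1/2}$, one may replace $\psi$ by $\psi1_{\{|p|<R^{-1/2}\}}$, which is small in $L^2$. Both pieces of the operator thus tend to zero in norm as $R\to\infty$. It suffices to treat $\phi$ supported in $1/R\le|p|\le R$.

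*Localization in $k$.* Let $K=\{0<k^0\le R',\ s\ge1/R'\}$. Since $s=2|p||p_*|(1-\hat p\cdot\hat p_*)$, the integral of $\psi(p_*)^2$ over $\{k\notin K\}$ tends to zero as $R'\to\infty$, uniformly for $1/R\le|p|\le R$. The projection $\mathcal A$ commutes with multiplication by $1_K$. By (2.2), it suffices to prove compactness with values in $L^2(K,dk)$.

*The main part.* For continuous $g$,

$$\int g(p')\,d\Omega=\frac1{2\pi}\int g(p)\,\delta\big(k^0|p|-\vec k\cdot p-s/2\big)\frac{dp}{|p|},$$

because both sides are Lorentz invariant and agree when $\vec k=0$. The product $\psi(p')\psi(p'_*)$ is a smooth function of $k$. So, up to a factor bounded on $K$, the function $\mathcal A(\phi\otimes\psi)$ equals

$$H(v,r)=\int\tilde\phi(p)\,\delta(|p|-v\cdot p-r)\,dp,\qquad\tilde\phi=\frac\phi{\psi|p|} .$$

Here $(v,r)=(\vec k/k^0,\ s/2k^0)$ are smooth coordinates near $K$, with $|v|<1$. The Fourier transform in $r$ is

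$$\hat H(v,\xi)=\int\tilde\phi(p)\,e^{-i\xi|p|}e^{i\xi v\cdot p}\,dp .$$

Plancherel's theorem in $p$ gives $\int|\hat H(v,\xi)|^2dv\le C|\xi|^{-3}\|\phi\|_2^2$, and clearly $|\hat H|\le C\|\phi\|_2$. These formulas extend to $\phi\in L^2$ by density. If $\phi_i\rightharpoonup0$, then $\hat H_i\to0$ pointwise. The two bounds then give $\hat H_i\to0$ in $L^2(\{|v|<1\}\times\mathbb R)$. ∎

### A.2 Proof of Lemma 3.2

The three vector fields $(\hat p-\hat p_*)\times(\nabla_p-\nabla_{p_*})$ are smooth on $(\mathbb R^3\setminus0)^2$ and annihilate $k$. A locally integrable function of $k$ is an $L^1_{loc}$ limit of smooth functions of $k$, so these fields annihilate it in the sense of distributions. In case (i),

$$(\hat p-\hat p_*)\times\big(w(p_*)\nabla w(p)-w(p)\nabla w(p_*)\big)=0 .\tag{A.1}$$

The functions $w,w\hat p^1,w\hat p^2,w\hat p^3$ are linearly independent. Hence for each $a\in\mathbb R^3$ there is $\chi\in C_c^\infty(\mathbb R^3\setminus0)$ with $\langle\chi w\rangle=0$ and $\langle\chi w\hat p\rangle=a$. Pairing (A.1) with $\chi(p_*)$ shows that $a\times\nabla w$ is $w$ times an affine function of $\hat p$. Since $a$ is arbitrary,

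$$\nabla w=(B\hat p+d)\,w$$

for a constant matrix $B$ and a constant vector $d$. So $w$ is smooth on the connected set $\mathbb R^3\setminus0$, and it is positive there by uniqueness for linear ordinary differential equations.

Now (A.1) reads $(\hat p-\hat p_*)\times B(\hat p-\hat p_*)=0$. Every vector is thus an eigenvector of $B$, so $B$ is a multiple of the identity. This proves (i).

In case (ii), $(\hat p-\hat p_*)\times(\nabla\varphi(p)-\nabla\varphi(p_*))=0$. The same pairing, with $\langle\chi\rangle=0$ and $\langle\chi\hat p\rangle=a$, gives $\nabla\varphi=B\hat p+d$. As before, $B$ is a multiple of the identity. ∎

### A.3 Proof of Theorem 3.1

By (3.1), the functions $(1+|p|)^2f$, $f\in\mathcal F_\Lambda$, are equi-integrable and tight. Every weak limit is a nonzero nonnegative function, and so has $N^0>0$ and $m_0>|m_1|$. This proves the first assertion.

Suppose that the inequality fails. Then there are $f_i\in\mathcal F_\Lambda$ such that, with $w_i=\sqrt{f_i}$, $v_i=\sqrt{\mathcal M_{f_i}}$ and $d_i=\|w_i-v_i\|_2$,

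$$D(f_i)<d_i^2/i .$$

The $d_i$ are bounded, so $D(f_i)\to0$.

*Step 1: convergence to an equilibrium.* Along a subsequence, $w_i\rightharpoonup w\ge0$ in $L^2$. If $w=0$, then $f_i\to0$ locally in measure, and hence in $L^1$, contrary to (3.1). So $w\ne0$.

Put $\phi_i=w_i-w$ and $\psi=e^{-|p|}$. By (3.2) and Lemma 3.1, the scalar product of $w_i\otimes w_i$ with $\phi_i\otimes\psi$ tends to zero. That is,

$$\langle\omega_iw_i\phi_i\rangle\to0,\qquad\omega_i(p)=\langle w_i\psi\rangle-\hat p\cdot\langle\hat p\,w_i\psi\rangle .$$

The $\omega_i$ converge uniformly to a function $\omega\ge\langle w\psi\rangle-|\langle\hat p\,w\psi\rangle|>0$. Since $\langle\omega w\phi_i\rangle\to0$, we obtain $\langle\omega\phi_i^2\rangle\to0$. Thus $w_i\to w$ in $L^2$.

By (3.2) and Lemma 3.2(i), $w^2$ is an equilibrium. By (3.1), $(1+|p|)w_i\to(1+|p|)w$ in $L^2$. The moments therefore converge, and $(1+|p|)v_i$ has the same limit.

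*Step 2: linearization.* Put $g_i=(w_i-v_i)/d_i$, so that $\|g_i\|_2=1$, and let $g_i\rightharpoonup g$. We have

$$w_i\otimes w_i-v_i\otimes v_i=d_i\,(g_i\otimes w_i+v_i\otimes g_i),$$

and $v_i\otimes v_i$ is a function of $k$. So (3.2) and Step 1 give

$$(1-\mathcal A)(g_i\otimes w+w\otimes g_i)\to0\quad\text{in }L^2(d\Sigma).\tag{A.2}$$

Passing to the weak limit and applying Lemma 3.2(ii) shows that $g/w$ is a collision invariant.

For every collision invariant $\vartheta$, the definition of $\mathcal M_{f_i}$ and axisymmetry give $\langle g_i(w_i+v_i)\vartheta\rangle=0$. In the limit $\langle gw\vartheta\rangle=0$, and the choice $\vartheta=g/w$ yields $g=0$.

Finally, take the scalar product of (A.2) with $g_i\otimes w$ and use Lemma 3.1. This gives

$$\big\langle g_i^2\,\big(\langle w^2\rangle-\hat p\cdot\langle\hat p\,w^2\rangle\big)\big\rangle+\langle g_iw\rangle^2-|\langle\hat p\,g_iw\rangle|^2\to0 .$$

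The last two terms tend to zero. The first is at least $\langle w^2\rangle-|\langle\hat p\,w^2\rangle|>0$, a contradiction. ∎

### A.4 Proof of Corollary 3.1

For the first term, write $f-\mathcal M_f=(\sqrt f-\sqrt{\mathcal M_f})(\sqrt f+\sqrt{\mathcal M_f})$ and use the Cauchy–Schwarz inequality, (3.1) and Theorem 3.1.

For the second, factor $f'f'_*-ff_*$ in the same way in (2.3) and use (2.4). The remaining factor is bounded because $|\Delta\psi|\le4+2k^0$ and $\int(1+k^0)^2ff_*\,d\Sigma\le C$.

For the third, the derivative of $w^2\ln w^2$ is bounded in modulus by the increasing function $4w(1+|\ln w|)$. Hence

$$f\ln f-\mathcal M_f\ln\mathcal M_f=\big(\sqrt f-\sqrt{\mathcal M_f}\big)\,\Theta,\qquad\Theta^2\le Cf(1+|\ln f|)^2+C\mathcal M_f(1+|\ln\mathcal M_f|)^2,\tag{A.3}$$

where $\Theta$ is the divided difference of $w^2\ln w^2$. By (3.1), $\|\Theta\|_2\le C$, and Theorem 3.1 applies again. ∎

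### A.5 Proof of Lemma 3.3

By (3.3), $m_0-|m_1|\le e_L\le\gamma_L^2e_L\le m_0$. Also

$$\int\nu I\,d\mu=\int\nu I^{(0)}d\mu=\gamma_Le_L/\tau\le Cm_0,$$

which is the first claim.

If $W\in\mathcal K$, the same inequalities bound $e_L$, $1/e_L$ and $\gamma_L$. So $\nu$ and $I^{(0)}$ lie between positive constants, and the integrand of $\mathcal D$ is at least $c\,(I-I^{(0)})^2/(1+I)$. By the Cauchy–Schwarz inequality,

$$\|I-I^{(0)}\|_{L^1}^2\le C\,\mathcal D(I)\int(1+I)\,d\mu\le C\,\mathcal D(I).$$

This bounds $\mathcal Q(I)$. It also shows that the first two moments of $I^{(0)}$ are within $C\sqrt{\mathcal D(I)}$ of $W$. Hence $\|I^{(0)}-I_W\|_{L^1}\le C\sqrt{\mathcal D(I)}$. ∎

## Appendix B Proofs in Section 4

### B.1 Proof of Lemma 4.1

By homogeneity, $W\mapsto I_W$ is Lipschitz from the convex cone $\mathcal G_\kappa$ to $L^2(-1,1)$, with some constant $\ell$. Put $g=I_W-I_{W'}$, $a_j=\int\mu^jg\,d\mu$ and $\Gamma(\mu,\mu')=\sum c_{ij}\mu^i\mu'^j$. Then

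$$\mathcal B(a)=\iint(\mu'-\mu)\,\Gamma\,g(\mu)g(\mu')\,d\mu\,d\mu',\qquad|W-W'|^2=\iint(1+\mu\mu')\,g(\mu)g(\mu')\,d\mu\,d\mu' .$$

The functions $(\mu'-\mu)\Gamma$, with $\Gamma$ a polynomial, are dense in $L^2([-1,1]^2)$. Indeed, a function $G$ orthogonal to all of them satisfies $(\mu'-\mu)G=0$ almost everywhere. Choose $\Gamma$ so that $(\mu'-\mu)\Gamma$ is within $1/(2\ell^2)$ of $1+\mu\mu'$. The two integrals then differ by at most $\frac12|W-W'|^2$.

At $u=0$ one has $d\bar m_2=\frac13dm_0$ and $d\bar m_3=\frac35dm_1$. When $a_2=\frac13a_0$ and $a_3=\frac35a_1$,

$$9(a_0a_2-a_1^2)+18(a_1a_3-a_2^2)=a_0^2+\tfrac95a_1^2 .$$

The gradients of the $\bar m_j$ are continuous functions of $m_1/m_0$ alone. So this form, which has $M_0=2$, works for small $\kappa$. ∎

### B.2 Proof of Lemma 4.2

Split the Fourier transforms of $\delta_hA$ and $\delta_hB$ into components parallel and perpendicular to the frequency $\xi$. Each of the two terms of the determinant contains one parallel component. For $\delta_hA$ its modulus is

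$$|e^{ih\cdot\xi}-1|\,|\xi\cdot\hat A|/|\xi|\le|h|\,|\xi\cdot\hat A|,$$

and similarly for $\delta_hB$. Plancherel's theorem and the Cauchy–Schwarz inequality give the claim. ∎

### B.3 Proof of Theorem 4.1

(i) Let $0\le\chi\in C_c^\infty(\mathcal O)$, $|h|\le\varepsilon$ and $Y=\|\delta_h(\chi W^\varepsilon)\|_2$. By homogeneity and (4.2),

$$\chi m^\varepsilon=\bar m(\chi W^\varepsilon)+O(\sqrt\varepsilon)\quad\text{in }L^2(\mathbb R^2).$$

The fields $A_j=\chi\,(m_j^\varepsilon,m_{j+1}^\varepsilon)$, $j\le M_0$, therefore satisfy $\|\delta_hA_j\|_2\le C(Y+\sqrt\varepsilon)$. By (2.5) and (4.2), $\|\operatorname{div}A_j\|_2\le C\varepsilon^{-1/2}$. Since $\chi W^\varepsilon\in\mathcal G_\kappa$, Lemmas 4.1 and 4.2 give

$$\begin{aligned}\tfrac12Y^2&\le\int\mathcal B\big(\delta_h\bar m(\chi W^\varepsilon)\big)\\&\le\sum_{i,j}c_{ij}\int\det(\delta_hA_i,\delta_hA_j)+C\sqrt\varepsilon\,(Y+\sqrt\varepsilon)\le C\sqrt\varepsilon\,(Y+\sqrt\varepsilon).\end{aligned}$$

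Hence $Y\le C\sqrt\varepsilon$.

(ii) Let $\varrho_\varepsilon\ge0$ be a standard mollifier in $(t,x)$ of radius $\varepsilon$, and put $V^\varepsilon=W^\varepsilon*\varrho_\varepsilon$. This function takes values in the convex hull of $\mathcal K$, a compact subset of $\mathcal G$. By (i),

$$V^\varepsilon-W^\varepsilon=O(\varepsilon^{1/2}),\qquad F(V^\varepsilon)-F(W^\varepsilon)*\varrho_\varepsilon=O(\varepsilon^{1/2}),\qquad\nabla_{t,x}V^\varepsilon=O(\varepsilon^{-1/2})$$

in $L^2_{loc}$. Mollifying (2.5) for $j=0,1$ and using (4.2), we find

$$\partial_tV^\varepsilon+\partial_xF(V^\varepsilon)=\partial_tE^0+\partial_xE^1,\qquad E^0,E^1=O(\varepsilon^{1/2})\ \text{ in }L^2_{loc}.$$

Multiply by $\nabla\eta(V^\varepsilon)$. With $(\partial_0,\partial_1)=(\partial_t,\partial_x)$ and summation over $\alpha$,

$$\partial_t\eta(V^\varepsilon)+\partial_xq(V^\varepsilon)=\partial_\alpha\big(\nabla\eta(V^\varepsilon)\cdot E^\alpha\big)-\nabla^2\eta(V^\varepsilon)\big[\partial_\alpha V^\varepsilon,E^\alpha\big].$$

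The first term on the right tends to zero in $H^{-1}_{loc}$, and the second is bounded in $L^1_{loc}$. The left side is bounded in $W^{-1,\infty}_{loc}$.

By Murat's lemma and DiPerna's theorem, a subsequence of $V^\varepsilon$, and hence of $W^\varepsilon$, converges almost everywhere. Passing to the limit in the last two equations gives the remaining assertions. ∎

## Appendix C Proofs in Section 5

### C.1 Proof of Theorem 5.1

Write $\mathcal M^\varepsilon=\mathcal M_{f^\varepsilon}$, $D^\varepsilon=D(f^\varepsilon)$ and $W^\varepsilon=(m_0^\varepsilon,m_1^\varepsilon)$, and let $u^\varepsilon$ be the velocity of $\mathcal M^\varepsilon$. The superscript $\varepsilon$ is omitted on $N^\alpha$ and $S^\alpha$.

By (5.1), the gain and loss terms of $Q(f^\varepsilon)$ are bounded in $L^1((1+|p|)dp)$. So (2.1) may be integrated against any measurable $\psi(p)$ with $|\psi|\le C(1+|p|)$.

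*Step 1: proof of (i)–(iii).* The currents $S^\alpha$ are bounded, so the H-theorem gives

$$\iint_KD^\varepsilon\,dx\,dt\le C_K\,\varepsilon\qquad\text{for compact }K\subset[0,T)\times\mathbb R.\tag{C.1}$$

Corollary 3.1 now gives (i) and (4.2). By Theorem 3.1, the $W^\varepsilon$ lie in a fixed compact subset of $\mathcal G$. By Theorem 4.1, $W^\varepsilon\to W$ almost everywhere along a subsequence.

The densities are bounded and so have a weak-$*$ limit $n$. Moreover $N^1=u^\varepsilon N^0+O(\sqrt{D^\varepsilon})$. Hence $N^\alpha\rightharpoonup n\gamma(1,u)$ and $m_2^\varepsilon\to\bar m_2(W)$. Passing to the limit in the three conservation laws proves (ii) and (iii).

*Step 2: Lagrangian coordinates.* Define $z^\varepsilon(t,x)$ by $dz^\varepsilon=N^0dx-N^1dt$ and $z^\varepsilon(0,0)=0$. The maps $(t,x)\mapsto(t,z^\varepsilon)$ are uniformly bi-Lipschitz. They converge locally uniformly to a bi-Lipschitz map $(t,x)\mapsto(t,z(t,x))$ with $\partial_tz+u\,\partial_xz=0$.

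Regard each function as a function of its own coordinates $(t,z)$. Then $W^\varepsilon\to W$ in $L^1_{loc}$ still holds, as one sees by approximating $W$ by continuous functions. Put

$$\bar u^\varepsilon=\frac{N^1}{N^0},\qquad\sigma^\varepsilon=\frac{S^0}{N^0},\qquad J^\varepsilon=\frac{S^1-\sigma^\varepsilon N^1}{\sqrt\varepsilon}.$$

The $\sigma^\varepsilon$ are uniformly bounded. By Corollary 3.1 and (2.6), $\bar u^\varepsilon$ and $\sigma^\varepsilon$ differ from the parameters $u,\sigma$ of $\mathcal M^\varepsilon$ by $O(\sqrt{D^\varepsilon})$, and

$$|J^\varepsilon|^2\le CD^\varepsilon/\varepsilon .\tag{C.2}$$

For a fixed label $z_0$, set $z=z_0+\sqrt\varepsilon\,y$. Lipschitz test functions are admissible, so the weak formulations can be transformed by the chain rule, as in [25]. For bounded $\psi(p)$ this gives

$$\sqrt\varepsilon\,\partial_t\frac{\langle\psi f^\varepsilon\rangle}{N^0}+\partial_y\big\langle(\mu-\bar u^\varepsilon)\psi f^\varepsilon\big\rangle=\frac{\langle\psi Q(f^\varepsilon)\rangle}{\sqrt\varepsilon\,N^0},\tag{C.3}$$

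$$\partial_t\sigma^\varepsilon+\partial_yJ^\varepsilon\ge\frac{D^\varepsilon}{\varepsilon N^0}.\tag{C.4}$$

Fix $T'<T$ and $L\ge1$. Let $\mathcal R=(0,T')\times(-L,L)$ and

$$d^\varepsilon(z_0)=\frac1{\varepsilon L}\iint_{\mathcal R}D^\varepsilon(t,z_0+\sqrt\varepsilon\,y)\,dy\,dt .$$

By (C.1), the integral of $d^\varepsilon$ over a bounded interval is bounded independently of $L$, once $\sqrt\varepsilon L\le1$.

Translations are continuous in $L^1$. So along a subsequence, for almost every $z_0$,

$$W^\varepsilon(t,z_0+\sqrt\varepsilon\,y)\to W(t,z_0)\quad\text{in }L^1(\mathcal R).$$

In Steps 3 and 4 we fix such a $z_0$ and consider any further subsequence along which $d^\varepsilon(z_0)$ has a finite limit $d$. All limits there are taken on $\mathcal R$, after extracting subsequences. In particular $D^\varepsilon\to0$ in $L^1(\mathcal R)$, and $\sigma^\varepsilon\rightharpoonup\sigma$, $J^\varepsilon\rightharpoonup J$ in $L^2(\mathcal R)$.

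*Step 3: strong convergence on $\mathcal R$.* Take $\psi=\mu$ in (C.3). By Corollary 3.1 and (2.6), the flux equals

$$\langle(\mu-u^\varepsilon)^2\mathcal M^\varepsilon\rangle+O(\sqrt{D^\varepsilon})=\beta(W^\varepsilon)\,e^{-\sigma^\varepsilon/4}+O(\sqrt{D^\varepsilon}),$$

with a continuous function $\beta>0$. The current in (C.3) is bounded, and its divergence is bounded in $L^2$. That divergence is thus precompact in $W^{-1,3}_{loc}$.

The current $(\sigma^\varepsilon,J^\varepsilon)$ is bounded in $L^2$ and has nonnegative divergence. Its divergence is therefore locally bounded in measures, and precompact in $W^{-1,3/2}_{loc}$.

Apply the div-curl lemma to these two currents. Since $\beta(W^\varepsilon)$ converges strongly, the weak limit of $\sigma^\varepsilon e^{-\sigma^\varepsilon/4}$ is the product of the weak limits of the two factors. Hence

$$\iint_{\mathcal R}(\sigma^\varepsilon-\sigma)\big(e^{-\sigma^\varepsilon/4}-e^{-\sigma/4}\big)\to0,$$

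and $\sigma^\varepsilon\to\sigma$ in $L^2(\mathcal R)$.

Let $\mathcal M$ be the equilibrium with parameters $\sigma(t,y)$ and $(P,u)(t,z_0)$. Then $\sqrt{\mathcal M^\varepsilon}$ converges to $\sqrt{\mathcal M}$ in $L^2(\mathcal R\times\mathbb R^3)$. By Theorem 3.1, so does $\sqrt{f^\varepsilon}$.

*Step 4: heat conduction.* By Theorem 3.1, there is a function $\varphi$ such that

$$2\big(\sqrt{f^\varepsilon}-\sqrt{\mathcal M^\varepsilon}\big)/\sqrt\varepsilon\rightharpoonup\sqrt{\mathcal M}\,\varphi\quad\text{in }L^2(\mathcal R\times\mathbb R^3).$$

The product $\mathcal M^\varepsilon\mathcal M^\varepsilon_*$ is unchanged by collisions. Together with Step 3, this gives

$$\varepsilon^{-1/2}\Big(\sqrt{f^{\varepsilon\prime}f^{\varepsilon\prime}_*}-\sqrt{f^\varepsilon f^\varepsilon_*}\Big)\rightharpoonup\tfrac12\sqrt{\mathcal M\mathcal M_*}\,\Delta\varphi\quad\text{in }L^2(dt\,dy\,d\Omega\,d\Sigma).\tag{C.5}$$

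Define

$$\mathcal E(\varphi,\psi)=\frac1{4\langle\mathcal M\rangle}\iint b\,\mathcal M\mathcal M_*\,\Delta\varphi\,\Delta\psi\,d\Omega\,d\Sigma,$$

a bounded bilinear form on $L^2(\mathcal M\,dp)$. Using (2.4), (C.5) and weak lower semicontinuity in (C.4), we obtain

$$\partial_t\sigma+\partial_yJ\ge\mathcal E(\varphi,\varphi).\tag{C.6}$$

Using (2.3) and (C.5) in (C.3), we obtain

$$\partial_y\langle(\mu-u)\psi\mathcal M\rangle=-\mathcal E(\varphi,\psi).$$

Here $P$ and $u$ do not depend on $y$. The choice $\psi=\mu$ shows that $\partial_y\sigma\in L^2(\mathcal R)$. By the chain rule,

$$\partial_y\sigma\,\big\langle(\mu-u)\,\psi\,\partial_\sigma\mathcal M\big\rangle=-\mathcal E(\varphi,\psi).\tag{C.7}$$

For almost every $(t,y)$ this holds for a countable dense set of $\psi$, and hence for all $\psi\in L^2(\mathcal M\,dp)$.

Next we identify $J$. By definition, $\langle f^\varepsilon(\ln f^\varepsilon+\sigma^\varepsilon)\rangle=0$. By (2.6), both $\mathcal M^\varepsilon$ and $\mathcal M^\varepsilon\ln\mathcal M^\varepsilon$ have zero integral against $\mu-u^\varepsilon$. Therefore

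$$J^\varepsilon=-\varepsilon^{-1/2}\Big\langle(\mu-u^\varepsilon)\big[f^\varepsilon\ln f^\varepsilon-\mathcal M^\varepsilon\ln\mathcal M^\varepsilon+\sigma^\varepsilon(f^\varepsilon-\mathcal M^\varepsilon)\big]\Big\rangle .$$

The factor $\Theta$ in (A.3) converges locally in measure to $2\sqrt{\mathcal M}(1+\ln\mathcal M)$. For $E\subset\mathcal R\times\mathbb R^3$, Hölder's inequality and (3.1) give

$$\int_Ef^\varepsilon(1+|\ln f^\varepsilon|)^2\le C\Big(\int_Ef^\varepsilon\Big)^{1/3}.$$

So $\Theta^2$ is equi-integrable and tight, and $\Theta$ converges in $L^2$. By (2.7),

$$J=-\big\langle(\mu-u)\,\varphi\,(1+\sigma+\ln\mathcal M)\mathcal M\big\rangle=4\big\langle(\mu-u)\,\varphi\,\partial_\sigma\mathcal M\big\rangle .$$

Taking $\psi=\varphi$ in (C.7) now gives $\mathcal E(\varphi,\varphi)=-\frac14J\,\partial_y\sigma$. Thus (C.6) becomes

$$\partial_t\sigma+\partial_yJ+\tfrac14J\,\partial_y\sigma\ge0 .\tag{C.8}$$

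Mollify (C.8) at scale $\rho$ and multiply by $e^{\sigma_\rho/4}$. This gives

$$4\,\partial_te^{\sigma_\rho/4}+\partial_y\big(e^{\sigma_\rho/4}J_\rho\big)\ge\tfrac14e^{\sigma_\rho/4}\big(J_\rho\,\partial_y\sigma_\rho-(J\,\partial_y\sigma)_\rho\big).$$

The right side tends to zero in $L^1_{loc}$, because $\sigma$ is bounded and $J,\partial_y\sigma\in L^2$. Hence

$$4\,\partial_te^{\sigma/4}+\partial_y\big(e^{\sigma/4}J\big)\ge0\quad\text{in }\mathcal R.\tag{C.9}$$

Suppose that the datum is a fixed local equilibrium. Then the initial value $\sigma_{\rm in}(z)$ of $\sigma^\varepsilon$ is independent of $\varepsilon$, and we take $z_0$ to be one of its Lebesgue points. Extend $\sigma$ by the constant $\sigma_{\rm in}(z_0)$, and $J$ by zero, for $t<0$. Inequality (C.8) then holds across $t=0$, and so does (C.9).

*Step 5: proof of (iv).* Let $0\le\phi(t,z)\in C_c^\infty((0,T')\times\mathbb R)$. For a fixed equilibrium datum, allow $\phi\in C_c^\infty([0,T')\times\mathbb R)$; otherwise the terms at $t=0$ below are absent. Choose $0\le\zeta\in C_c^\infty(-1,1)$ with integral one, and set

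$$a^\varepsilon(z_0)=\iint_{\mathcal R}\partial_t\phi(t,z_0)\,\frac{\zeta(y/L)}L\,e^{\sigma^\varepsilon(t,z_0+\sqrt\varepsilon y)/4}\,dy\,dt+\phi(0,z_0)\,e^{\sigma_{\rm in}(z_0)/4}.$$

These functions are uniformly bounded and vanish outside a fixed interval.

Test (C.9) with $\phi(t,z_0)\zeta(y/L)/L$ and use (C.2). Along the subsequences of Steps 3 and 4,

$$\lim a^\varepsilon(z_0)\le CL^{-2}\iint_{\mathcal R}|J|\le CL^{-1}\sqrt d,$$

with $C$ independent of $L$ and $z_0$. Consequently, for almost every $z_0$,

$$\limsup_{\varepsilon\to0}\Big(a^\varepsilon(z_0)-CL^{-1}\sqrt{d^\varepsilon(z_0)}\Big)\le0,$$

since the expression tends to $-\infty$ along subsequences with $d^\varepsilon(z_0)\to\infty$. The expression is uniformly bounded above. Fatou's lemma and the bound on the integral of $d^\varepsilon$ therefore give

$$\limsup_{\varepsilon\to0}\int a^\varepsilon\,dz_0\le C/L .$$

On the other hand, by the uniform continuity of $\partial_t\phi$,

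$$\int a^\varepsilon dz_0=\iint\partial_t\phi\;e^{\sigma^\varepsilon/4}\,dz\,dt+\int\phi(0,z)\,e^{\sigma_{\rm in}/4}\,dz+o(1).$$

Return to the variable $x$, with $dz=N^0dx$. By (2.6) and Corollary 3.1, $N^0e^{\sigma^\varepsilon/4}$ equals $c_0P^{3/4}\gamma$ evaluated at $W^\varepsilon$, up to $O(\sqrt{D^\varepsilon})$. So it converges strongly, although its two factors may oscillate. Letting $\varepsilon\to0$ and then $L\to\infty$, we find

$$\iint P^{3/4}\gamma\;(\partial_t\phi)(t,z(t,x))\,dx\,dt+\int(P^{3/4}\gamma)_{\rm in}\,\phi(0,z(0,x))\,dx\le0 .$$

By mollification, this extends to nonnegative Lipschitz $\phi$ with the same support conditions. Given a smooth test function $\Phi(t,x)\ge0$, define $\phi$ by $\phi(t,z(t,x))=\Phi(t,x)$. Since $\partial_tz+u\,\partial_xz=0$, we have

$$(\partial_t\phi)(t,z(t,x))=\partial_t\Phi+u\,\partial_x\Phi\quad\text{almost everywhere.}$$

This is (2.10), including the initial value when it is asserted. ∎

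### C.2 Proof of Theorem 5.2

The function $H(I)=I-\frac43I^{3/4}+\frac13$ satisfies $0\le H(I)\le I+\frac13$. Subtracting (3.5) from the equation for $m_0$ gives

$$\partial_t\int H(I^\varepsilon)\,d\mu+\partial_x\int\mu H(I^\varepsilon)\,d\mu\le-\mathcal D(I^\varepsilon)/\varepsilon .$$

Test with compactly supported $\Phi\ge0$ satisfying $\partial_t\Phi+|\partial_x\Phi|\le0$. Since $|\mu|\le1$, this yields $\mathcal D(I^\varepsilon)=O(\varepsilon)$ in $L^1_{loc}([0,T)\times\mathbb R)$.

Let $\mathcal K'\subset\mathcal G$ be a compact neighbourhood of $\mathcal K$. Choose $\kappa$ with $\mathcal K'\subset\mathcal G_\kappa$, and put $M_0=M_0(\kappa)$. Let $Z^\varepsilon$ be the set where $(m_0^\varepsilon,m_1^\varepsilon)\notin\mathcal K'$. Define $W^\varepsilon=(m_0^\varepsilon,m_1^\varepsilon)$ outside $Z^\varepsilon$, and let $W^\varepsilon$ be a fixed point of $\mathcal K$ on $Z^\varepsilon$.

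On $Z^\varepsilon$ we have $1+m_0^\varepsilon\le C\operatorname{dist}((m_0^\varepsilon,m_1^\varepsilon),\mathcal K)$. By Lemma 3.3 and (5.2),

$$\|I^\varepsilon-I_{W^\varepsilon}\|_{L^1}+\|\mathcal Q(I^\varepsilon)\|_{L^1}\le C\sqrt{\mathcal D(I^\varepsilon)}+C\,1_{Z^\varepsilon}(1+m_0^\varepsilon)=O(\sqrt\varepsilon)\quad\text{in }L^2_{loc}.$$

So (4.2) holds, and Theorem 4.1 gives the stated convergence. By (5.2), the limit takes values in $\mathcal K$. The two conservation laws pass to the limit together with their initial values.

Finally, $|I^{3/4}-\tilde I^{3/4}|\le|I-\tilde I|^{3/4}$, and

$$\int_{-1}^1(1,\mu)\,I_W^{3/4}\,d\mu=2\,(3P/2)^{3/4}\,\gamma\,(1,u).$$

Hence (3.5) gives (2.10) in the limit. ∎
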